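\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}{(-\Delta)^\alpha}
\newcommand{\K}{\mathcal{K}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{definition}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}{\bf\Large From weak to strong singularities in fractional\\[2mm] absorption equations: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Omega\subset\R^N$ be a bounded $C^2$ domain with $0\in\Omega$, let $\alpha\in(0,1)$ and $0<p<\frac N{N-2\alpha}$, and let $u_k$ solve $\fl u+u^p=k\delta_0$ in $\Omega$ with $u=0$ in $\Omega^c$. We give a short proof of a theorem of Chen and V\'eron. The function $u_k$ is a classical solution away from $0$. As $k\to\infty$, it tends to infinity throughout $\Omega$ if $p\le1+\frac{2\alpha}N$, and otherwise it tends to the unique solution of order $|x|^{-\frac{2\alpha}{p-1}}$ at $0$. Both alternatives come from comparing $u_k$ with the dilations of the single function $u_1$. The existence and uniqueness of the strongly singular solution are obtained along the way, and no relation between $N$ and $\alpha$ is needed.
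\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $N\ge2$, $\alpha\in(0,1)$, $0<p<p^*_\alpha:=\frac N{N-2\alpha}$, and $\Omega\subset\R^N$ is a bounded $C^2$ domain with $0\in\Omega$. We are interested in the behaviour for large $k>0$ of the solution of
\begin{equation}\label{Ek}
\begin{aligned}
\fl u+u^p&=k\delta_0&&\text{in }\Omega,\\
u&=0&&\text{in }\Omega^c,
\end{aligned}
\end{equation}
where $\delta_0$ is the Dirac mass at the origin and
$$
\fl u(x)=\lim_{\epsilon\to0^+}\int_{|y-x|>\epsilon}\frac{u(x)-u(y)}{|x-y|^{N+2\alpha}}\,dy .
$$

For the Laplacian, this problem was solved by B\'enilan and Brezis \cite{BB}. V\'eron \cite{V} showed that for $1<p<\frac N{N-2}$ the solutions increase, as $k\to\infty$, to a solution with a singularity of order $|x|^{-\frac2{p-1}}$. For $p\ge\frac N{N-2}$ isolated singularities are removable, by a theorem of Brezis and V\'eron \cite{BV}.

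In the fractional case, Chen and V\'eron \cite{CV1} studied the problem
\begin{equation}\label{E}
\begin{aligned}
\fl u+u^p&=0&&\text{in }\Omega\setminus\{0\},\\
u&=0&&\text{in }\Omega^c .
\end{aligned}
\end{equation}
For $1+\frac{2\alpha}N<p<p^*_\alpha$ they constructed a solution $u_s$ such that $|x|^{\frac{2\alpha}{p-1}}u_s(x)$ has a finite positive limit at $0$, and proved that it is the only one with
\begin{equation}\label{class}
0<\liminf_{x\to0}|x|^{\frac{2\alpha}{p-1}}u(x)\le\limsup_{x\to0}|x|^{\frac{2\alpha}{p-1}}u(x)<\infty .
\end{equation}
Solutions of \eqref{E} are understood as follows, with $t_+=\max\{t,0\}$.

\begin{definition}
Let $\K$ be the space of functions in $C(\R^N\setminus\{0\})\cap L^1(\R^N)$ that vanish in $\Omega^c$. We call $v\in\K$ a supersolution (resp.\ subsolution) of \eqref{E} if, at every point of $\Omega\setminus\{0\}$, $\fl v$ exists and $\fl v+v_+^p\ge0$ (resp.\ $\le0$). A classical solution is a nonnegative function which is both.
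\end{definition}

By \cite[Theorem 1.1]{CV2}, problem \eqref{Ek} has a unique weak solution $u_k$. It is nondecreasing in $k$, and $0\le u_k\le kG_\alpha(\cdot,0)$ a.e., where $G_\alpha$ is the Green kernel of $\Omega$. From the weak formulation we only use that
\begin{equation}\label{weak}
\int_\Omega\big[u_k\fl\xi+u_k^p\,\xi\big]dx=k\xi(0)\qquad\forall\xi\in C_c^\infty(\Omega).
\end{equation}
We shall see that $u_k$ has a representative in $\K$ which tends to $\infty$ at $0$. We work with this representative, put $u_k(0)=\infty$, and define
$$
u_\infty(x)=\lim_{k\to\infty}u_k(x)\in[0,\infty].
$$
The aim of this note is to give a simple proof of the following result.

\begin{teo}\label{main}
Let $0<p<p^*_\alpha$. For every $k>0$, $u_k$ is a classical solution of \eqref{E}. In addition:

\noindent$(i)$ if $p\le1+\frac{2\alpha}N$, then $u_k\to\infty$ uniformly on compact subsets of $\Omega$, so that $u_\infty(x)=\infty$ for all $x\in\Omega$;

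\noindent$(ii)$ if $p>1+\frac{2\alpha}N$, then $u_\infty$ is a classical solution of \eqref{E}, and for some $c_0=c_0(N,\alpha,p)>0$,
\begin{equation}\label{asy}
u_\infty(x)=c_0|x|^{-\frac{2\alpha}{p-1}}+O(1)\quad\text{as }x\to0 .
\end{equation}
No other classical solution satisfies \eqref{class}; thus $u_\infty=u_s$.
\end{teo}

This contains the main theorem of Chen and V\'eron \cite[Theorem 1.1]{CV}, which assumes $1+\frac{2\alpha}N\ge\frac{2\alpha}{N-2\alpha}$ and covers $p=1+\frac{2\alpha}N$ only when equality holds. It also contains their partial result \cite[Theorem 1.2]{CV} for the other values of $N$ and $\alpha$. Their proof distinguishes three regimes for the Green potential of $G_\alpha(\cdot,0)^p$, builds subsolutions depending on $k$ in each regime, and takes the existence and uniqueness of $u_s$ from \cite{CV1}. Chen and Yang \cite{CY} later treated $\Omega=\R^N$, where $u_\infty$ is self-similar, and passed to unbounded domains by comparison. The exponents left open in \cite{CV} were settled by Chen and V\'eron in \cite[Section 4.6]{CV3}, with the help of auxiliary problems in balls, as part of a classification of singularities based on the Caffarelli--Silvestre extension. So what is new here is the proof, not the statement.

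Scaling is a classical tool for such limits, see for instance \cite{CY}. We use it as an inequality inside the fixed domain: whenever $\gamma(p-1)\le2\alpha$ and $\lambda$ is large, $\lambda^\gamma u_1(\lambda x)$ lies below some $u_k$. Hence $u_\infty\ge c|x|^{-\gamma}$ near $0$. The choice $\gamma=N$ leads to $(i)$, for sublinear, superlinear and critical $p$ at once. The choice $\gamma=\frac{2\alpha}{p-1}$ leads to $(ii)$. We solve no auxiliary nonlinear problem, and we use neither the extension nor any previous result on $u_s$.

Three further devices are borrowed. In $(i)$ we touch $u_k$ from below with a bump function, as in the proof of the nonlocal weak Harnack inequality in \cite{RS2}. In $(ii)$ we use the two barriers of \cite{CV1}, where \eqref{asy} was obtained for $u_s$, and the convexity trick of Marcus and V\'eron \cite{MV}. Combined with the minimality of $u_\infty$, this trick replaces the iterative uniqueness proof of \cite{CV1} by a few lines.

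Section 2 lists the linear facts we need and proves a comparison principle. Section 3 deals with regularity, and Section 4 with the limit $k\to\infty$.

\section{Preliminaries}

We write $B_r$ for the ball of radius $r$ about $0$, $\rho(x)={\rm dist}(x,\Omega^c)$ and $D={\rm diam}\,\Omega$. Let $\Phi(x)=c_{\alpha,N}|x|^{2\alpha-N}$ be the fundamental solution, so that $\fl(\Phi*\varphi)=\varphi$ for $\varphi\in C_c^\infty(\R^N)$ and $\fl\Phi=0$ in $\R^N\setminus\{0\}$. The following facts from the linear theory are standard.

\begin{itemize}
\item[(L1)] If $f$ is bounded with compact support, then $\Phi*f$ is H\"older continuous. If $f$ is also H\"older continuous, then $\Phi*f\in C^{2\alpha+\epsilon}$ for some $\epsilon>0$. If $u\in L^1(\R^N)$ is locally $C^{2\alpha+\epsilon}$ in an open set, then $\fl u$ exists pointwise there, is continuous, and agrees with the distribution $\fl u$. See \cite[Section 2]{S}.
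\item[(L2)] There is a nonnegative $\eta\in C(\R^N)$ with $\fl\eta=1$ pointwise in $\Omega$ and $\eta=0$ in $\Omega^c$. See \cite{RS}.
\item[(L3)] $G_\alpha(x,0)\le C\rho(x)^\alpha|x|^{2\alpha-N}$. See \cite{CS}.
\end{itemize}
By (L3), for a.e.\ $x$,
\begin{equation}\label{green}
0\le u_k(x)\le Ck\,\rho(x)^\alpha|x|^{2\alpha-N}.
\end{equation}

\begin{lemma}\label{cp}
Let $v,w\in\K$ satisfy $v\le w$ near $0$. Suppose that
$$
\fl v+v_+^p\le0\le\fl w+w_+^p
$$
at every point where $v>w$. Then $v\le w$ in $\R^N\setminus\{0\}$.
\end{lemma}
{\bf Proof.} Otherwise $h=v-w$ attains a positive maximum at some $z\in\Omega\setminus\{0\}$. Since $h\le h(z)$ everywhere and $h=0$ in $\Omega^c$, we have $\fl h(z)>0$. But the hypothesis gives $\fl h(z)\le w_+^p(z)-v_+^p(z)\le0$.\hfill$\Box$

\section{Regularity}

The next statement contains the first assertion of Theorem \ref{main}.

\begin{teo}\label{reg}
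$(a)$ $u_k$ is a classical solution of \eqref{E}, and
\begin{equation}\label{k}
\lim_{x\to0}\frac{u_k(x)}{\Phi(x)}=k .
\end{equation}
$(b)$ If $u_\infty$ is integrable, and locally bounded in $\Omega\setminus\{0\}$, then it is continuous and satisfies $\fl u_\infty+u_\infty^p=0$ at every point of $\Omega\setminus\{0\}$.
\end{teo}
{\bf Proof.} For $r>0$ take a radial $\chi\in C_c^\infty(B_r)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and set
$$
E=\chi\Phi,\qquad\psi=\fl(\Phi-E).
$$
The function $\Phi-E$ is smooth and bounded together with all its derivatives, and hence so is $\psi$. If $\varphi\in C_c^\infty(\{\rho>r\})$, then $\xi=E*\varphi\in C_c^\infty(\Omega)$ and $\fl\xi=\varphi-\psi*\varphi$. Inserting this $\xi$ in \eqref{weak} gives
\begin{equation}\label{rep}
u_k=kE+\psi*u_k-E*u_k^p\qquad\text{a.e.\ in }\{\rho>r\}.
\end{equation}

$(a)$ In $O_r=\{x:\rho(x)>r,\ |x|>r\}$ the term $kE$ vanishes and $\psi*u_k$ is smooth. Near a point of $O_r$, the last term involves only the values of $u_k$ on a compact subset of $\Omega\setminus\{0\}$. It therefore differs from $\Phi*(\theta u_k^p)$ by a smooth function, for a suitable cut-off $\theta\in C_c^\infty(\Omega\setminus\{0\})$. Since $r$ is arbitrary, \eqref{green} and (L1) show that $u_k$ has a locally H\"older continuous representative in $\Omega\setminus\{0\}$. Then $\theta u_k^p$ is H\"older continuous, and by (L1) again $u_k$ is locally $C^{2\alpha+\epsilon}$ and satisfies the equation pointwise there. Finally $u_k\in\K$ by \eqref{green}.

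To obtain \eqref{k}, fix $r<\rho(0)$ and $q$ with $\max\{2\alpha,(N-2\alpha)p\}<q<N$. By \eqref{green}, $u_k^p(y)\le C|y|^{-q}$, with constants now depending on $k$. So \eqref{rep} yields, near $0$,
$$
|u_k(x)-k\Phi(x)|\le C+C\int_{\R^N}|x-y|^{2\alpha-N}|y|^{-q}dy=C+C'|x|^{2\alpha-q}=o(\Phi(x)).
$$

$(b)$ By continuity, $u_k=\psi*u_k-E*u_k^p$ at every point of $O_r$. By dominated convergence, this identity passes to $u_\infty$, and so does \eqref{weak} for $\xi\in C_c^\infty(\Omega\setminus\{0\})$. The regularity argument in $(a)$ then applies to $u_\infty$.\hfill$\Box$

\section{The limit of weakly singular solutions}

Both parts of Theorem \ref{main} rest on the same lower bound.

\begin{lemma}\label{dil}
Let $\gamma>0$ and $\gamma(p-1)\le2\alpha$. Then there is $c>0$ such that $u_\infty(x)\ge c|x|^{-\gamma}$ near $0$.
\end{lemma}
{\bf Proof.} Let $\lambda\ge\Lambda:=D/\rho(0)\ge1$ and $v(x)=\lambda^\gamma u_1(\lambda x)$. If $x\notin\Omega$ then $|\lambda x|\ge D$, so $v\in\K$. At a point $x\neq0$ where $v>0$ we have $\lambda x\in\Omega$, and therefore
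$$
\fl v(x)+v^p(x)=(\lambda^{\gamma p}-\lambda^{\gamma+2\alpha})\,u_1^p(\lambda x)\le0 .
$$
By \eqref{k}, $v\le u_k$ near $0$ as soon as $k>\lambda^{\gamma+2\alpha-N}$. Lemma \ref{cp} then gives $v\le u_k$ everywhere, whence
$$
u_\infty(x)\ge\lambda^\gamma u_1(\lambda x)\qquad\forall x\ne0,\ \ \forall\lambda\ge\Lambda .
$$
By \eqref{k} we can fix $r>0$ such that $u_1\ge1$ on $\partial B_r$. For $0<|x|\le r/\Lambda$, the choice $\lambda=r/|x|$ gives $u_\infty(x)\ge r^\gamma|x|^{-\gamma}$.\hfill$\Box$

\subsection{The case $p\in(0,1+\frac{2\alpha}N]$}

{\bf Proof of Theorem \ref{main} $(i)$.} Here Lemma \ref{dil} applies with $\gamma=N$. Thus $u_\infty$ is not integrable, and $\norm{u_k}_{L^1(\Omega)}\to\infty$ by monotone convergence.

Given a nonempty compact set $K\subset\Omega$, take $\phi\in C_c^\infty(\Omega)$ with $0\le\phi\le1$ and $\phi=1$ on $K$. Let $t_k\ge0$ be the largest number such that $h:=u_k-t_k\phi\ge0$. Since $t_k$ is maximal and $u_k\to\infty$ at $0$, the function $h$ vanishes at some point $z\ne0$ of the support of $\phi$. At this point $u_k(z)\le t_k$, and
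\begin{align*}
D^{-N-2\alpha}\int_\Omega h\,dy&\le\int_\Omega\frac{h(y)\,dy}{|y-z|^{N+2\alpha}}=-\fl h(z)\\
&=u_k^p(z)+t_k\fl\phi(z)\le t_k^p+t_k\norm{\fl\phi}_{L^\infty}.
\end{align*}
Hence $\norm{u_k}_{L^1(\Omega)}\le C(t_k+t_k^p)$ with $C$ independent of $k$. It follows that $t_k\to\infty$, and $u_k\ge t_k$ on $K$.\hfill$\Box$

\subsection{The case $p\in(1+\frac{2\alpha}N,p^*_\alpha)$}

Set $\beta=\frac{2\alpha}{p-1}$. The assumption on $p$ means that $N-2\alpha<\beta<N$. As $\beta<N$, homogeneity and rotation invariance give
$$
\fl|x|^{-\beta}=-a|x|^{-\beta-2\alpha}=-a|x|^{-\beta p}\qquad\forall x\neq0,
$$
with a finite constant $a$. As $\beta>N-2\alpha$, Bernoulli's inequality gives
$$
|y|^{-\beta}-1>\tfrac\beta{N-2\alpha}\big(|y|^{2\alpha-N}-1\big)\qquad\text{for }|y|\ne0,1 .
$$
Integrating against $|y-e|^{-N-2\alpha}$, where $|e|=1$, and using $\fl\Phi(e)=0$, we find $a>0$. With $c_0=a^{\frac1{p-1}}$, the function $U=c_0|x|^{-\beta}$ therefore solves $\fl U+U^p=0$ in $\R^N\setminus\{0\}$.

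Take $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$. Since $(1-\zeta)U$ is smooth and bounded together with its derivatives, the function
$$
\fl(\zeta U)+(\zeta U)^p=-\fl\big((1-\zeta)U\big)-(1-\zeta^p)U^p
$$
is bounded in absolute value by a constant $A$. Consequently, with $\eta$ as in (L2),
$$
\overline V=\zeta U+A\eta\qquad\text{and}\qquad\underline V=\zeta U-A\eta
$$
are respectively a supersolution and a subsolution of \eqref{E}.

\medskip
\noindent{\bf Proof of Theorem \ref{main} $(ii)$.}

\noindent{\it Step 1: every supersolution $w$ with $\liminf_{x\to0}|x|^\beta w(x)>0$ satisfies $w\ge u_\infty$.} Since $\beta>N-2\alpha$, we have $w\ge u_k$ near $0$ for each $k$. By Lemma \ref{cp} this holds everywhere, and we let $k\to\infty$.

In particular $0\le u_\infty\le\overline V$. So $u_\infty$ is integrable, is locally bounded away from $0$, and tends to $0$ at $\partial\Omega$. By Theorem \ref{reg} $(b)$ it is a classical solution of \eqref{E}.

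\smallskip
\noindent{\it Step 2: every subsolution $v$ with $\limsup_{x\to0}|x|^\beta v(x)<\infty$ satisfies $v\le u_\infty$.} For $\epsilon>0$ put
$$
w=(1+\epsilon)u_\infty-\epsilon v\in\K .
$$
Then $u_\infty=\frac{w+\epsilon v}{1+\epsilon}$, and the convexity of $t\mapsto t_+^p$ gives $(1+\epsilon)u_\infty^p\le w_+^p+\epsilon v_+^p$. Hence
$$
\fl w\ge-(1+\epsilon)u_\infty^p+\epsilon v_+^p\ge-w_+^p\qquad\text{in }\Omega\setminus\{0\},
$$
that is, $w$ is a supersolution. By Lemma \ref{dil} with $\gamma=\beta$, we have $\liminf_{x\to0}|x|^\beta w(x)>0$ if $\epsilon$ is small enough. Step 1 gives $w\ge u_\infty$, which is the inequality $v\le u_\infty$.

\smallskip
\noindent{\it Step 3: conclusion.} By the two steps, $\underline V\le u_\infty\le\overline V$, which proves \eqref{asy}. A classical solution $u$ satisfying \eqref{class} is admissible in both steps, so $u_\infty\le u\le u_\infty$.\hfill$\Box$

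\end{document}
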